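\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Real}{\operatorname{Re}}

\title{Mahler measure and the volume of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic Mahler measure of the Khovanov polynomial of a hyperbolic alternating link determines the volume of the link complement up to a universal factor. The same is true of the Homflypt polynomial if the link is fibered, and of the Jones polynomial for all but an exponentially small proportion of prime alternating links. The lower bounds provide converses to a theorem of Silver, Stoimenow and Williams. For the Alexander polynomial no such converse holds, even for fibered knots.
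\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a nonzero Laurent polynomial $f$, in any number of variables, is
$$M(f)=\exp\int\log|f|.$$
Here and below, integrals are taken over the unit circle or unit torus with respect to Haar probability measure. We write $m(f)=\log M(f)$, and we use the same definition when $f$ has half-integer exponents or a cyclotomic denominator. In one variable, $M(f)$ is the modulus of the product of the leading coefficient and the zeros outside the unit circle. If $f$ has integer coefficients, then $m(f)\ge0$. By Kronecker's theorem, equality in one variable means that $\pm f$ is a monomial times a product of cyclotomic polynomials. See \cite{EW} for background.

Silver and Williams \cite{SW} asked whether the Mahler measure of the Alexander polynomial of a hyperbolic link is related to its volume. Computations of Champanerkar, Kofman and Patterson \cite{CKP} raised the same question for the Jones polynomial. In both cases Mahler measure resembles volume in its behavior under twisting \cite{SW,CK05}.

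Half of an answer was given by Silver, Stoimenow and Williams \cite{SSW}. They showed that the Mahler measures of the Jones and Homflypt polynomials are bounded in terms of the twist number, and that for alternating diagrams the same holds for the Alexander polynomial divided by its leading coefficient. Champanerkar and Kofman \cite{CK06} obtained an explicit exponential bound for the Jones polynomial. By a theorem of Lackenby \cite{La}, it follows that an alternating link of small volume has polynomials of small Mahler measure.

The other half asks whether large volume forces large Mahler measure. For the Alexander polynomial it does not: \cite[Example 5.3]{SSW} exhibits alternating knots of unbounded volume with Mahler measure $1$. For the Jones polynomial, growth was proved in \cite{CK05} for pretzel links with many equal columns, and we know of no general lower bound. The volume of an alternating link is controlled by two coefficients of its Jones polynomial (Dasbach and Lin \cite{DL}) and by its determinant (Stoimenow \cite{St}). Neither fact gives a lower bound for Mahler measure, since a product of cyclotomic polynomials can have large coefficients and large values.

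Our main result gives such lower bounds for the Khovanov, Homflypt and Jones polynomials. For the Khovanov polynomial it covers every hyperbolic alternating link. For the other two it does not, and Remark \ref{open} says what remains open.

The proofs have a common plan. We show that the Jones polynomial is exponentially large in the twist number on part of the unit circle. Small Mahler measure would then require exponentially small values somewhere else. We rule this out using specializations at which the invariant is trivial or cannot vanish. For the Homflypt and Jones polynomials this step also needs arithmetic, in the form of equidistribution of points of small height.

\section{Statement of main theorem}

A \emph{twist} of a link diagram is a maximal chain of bigons, or a crossing that meets no bigon. A twist of an oriented diagram with at least two crossings is \emph{parallel} or \emph{anti-parallel} according to the directions of its two strands. A diagram is \emph{twist-reduced} if any two crossings that join the same pair of opposite regions lie in the same twist.

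Every hyperbolic alternating link $\ell$ has a prime, twist-reduced alternating diagram $D$ with at least two twists \cite{Me,La}. We fix one, with $c$ crossings and $n$ twists. Both numbers are invariants of $\ell$ \cite{DL}. Let $\Vol(\ell)$ be the volume of $S^3\setminus\ell$, and let $v_3\approx1.015$ be the volume of the regular ideal tetrahedron. Lackenby, Agol and Thurston \cite{La} proved that $v_3(n-2)/2\le\Vol(\ell)\le10v_3(n-1)$. Since $\Vol(\ell)\ge2v_3$ \cite{CM}, we have
\begin{equation}\label{vol}
n/3\le\Vol(\ell)\le11n.
\end{equation}

The Homflypt polynomial is defined by $v^{-1}P_{\ell_+}-vP_{\ell_-}=zP_{\ell_0}$ and the value $1$ on the unknot. As in \cite{SSW}, we set
$$\hat P_\ell(v,t)=P_\ell(v,t^{1/2}-t^{-1/2}).$$
The Jones polynomial is $V_\ell(t)=\hat P_\ell(t,t)$, and the Alexander polynomial is $\Delta_\ell(t)=\hat P_\ell(1,t)$. The \emph{Khovanov polynomial} is the Poincar\'e polynomial
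$$\Kh_\ell(u,q)=\sum_{i,j}u^iq^j\dim\mathcal H^{i,j}(\ell)$$
of unreduced rational Khovanov homology \cite{Kh}. We denote the braid index by $b(\ell)$ and the number of components by $\mu$.

\begin{thm}\label{main}
There are absolute constants $\kappa,C>0$ such that the following hold for every oriented hyperbolic alternating link $\ell$.

{\rm(1)} The Khovanov polynomial satisfies
$$\kappa\Vol(\ell)\le\log M(\Kh_\ell)\le C\Vol(\ell).$$

{\rm(2)} If $d$ is the smaller of $b(\ell)$ and the span of $\Delta_\ell$, then
$$\kappa\,\frac{\Vol(\ell)^3}{(\Vol(\ell)+d)^2}\le\log M(\hat P_\ell)\le C\Vol(\ell).$$

{\rm(3)} If $2n>c$, then
$$\kappa\,\frac{(2n-c)^2}{c}\le\log M(V_\ell)\le C\Vol(\ell).$$
\end{thm}

The new content is in the lower bounds. The upper bounds in (2) and (3) are quantitative forms of \cite[Corollary 2.2]{SSW}; for (3) see also \cite{CK06}.

\begin{cor}\label{fibered}
Let $\ell$ be a hyperbolic alternating link, and let $a_0$ be the leading coefficient of $\Delta_\ell$. Then
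$$\frac{\kappa}{169\,a_0^2}\Vol(\ell)\le\log M(\hat P_\ell)\le C\Vol(\ell).$$
In particular, if $\ell$ is fibered, then $\log M(\hat P_\ell)/\Vol(\ell)$ lies between two absolute positive constants.
\end{cor}

\begin{proof}
By Lemma \ref{seifert} below and \eqref{vol}, we have $d\le4|a_0|n\le12|a_0|\Vol(\ell)$. Apply Theorem \ref{main}(2). A fibered link has $a_0=\pm1$.
\end{proof}

\begin{cor}\label{typical}
There is an absolute constant $\kappa'>0$ such that all but an exponentially small proportion of the prime alternating links with $c$ crossings are hyperbolic and satisfy
$$\kappa'\Vol(\ell)\le\log M(V_\ell)\le C\Vol(\ell).$$
\end{cor}

\begin{proof}
Apart from $(2,c)$--torus links, prime alternating links are hyperbolic \cite{Me}. By Lemma \ref{count} below, all but an exponentially small proportion have $n\ge0.54c$. For these, Theorem \ref{main}(3) gives $\log M(V_\ell)\ge(0.08)^2\kappa c$, while $\Vol(\ell)\le11c$.
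\end{proof}

\section{Twisting}

This section contains the diagrammatic estimates. Throughout, $\ell$, $D$, $c$ and $n$ are as in Section 2.

\begin{lem}\label{upper}
For $|v|=|t|=1$,
$$|\hat P_\ell(v,t)|\le\left(\frac{144}{|1-t|^2\,|1+t|\,|1-v^2|}\right)^{n}.$$
In particular, $|V_\ell(t)|\le E(t)^n$, where $E(t)=144\,|1-t|^{-3}|1+t|^{-2}>4$. Both $M(\hat P_\ell)$ and $M(V_\ell)$ are at most $144^n$.
\end{lem}

\begin{proof}
Put $z=t^{1/2}-t^{-1/2}$, so that $|z|=|1-t|\le2$. Let $\hat P_p$ denote the polynomial obtained when a given twist has $p$ signed crossings. For a parallel twist, \cite[Lemma 3.1]{SSW} states that
$$(t+1)v^{-p}\hat P_p=(\hat P_0+v^{-1}t^{1/2}\hat P_1)t^{p/2}+(-1)^p(t\hat P_0-v^{-1}t^{1/2}\hat P_1)t^{-p/2}.$$
For an anti-parallel twist, \cite[Lemma 3.3]{SSW} states that
$$\hat P_{\epsilon+2j}=v^{2j}\hat P_\epsilon+\frac{v^{2j}-1}{v-v^{-1}}\,z\,\hat P_\infty\qquad(\epsilon=0,1),$$
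where $\hat P_\infty$ corresponds to smoothing the twist in agreement with the orientation. In either case $|\hat P_p|$ is at most $12/(|1+t||1-v^2|)$ times the largest of the values for diagrams with at most one crossing at that site.

Treating every twist in this way, we are left with diagrams $D'$ that have at most $n$ crossings. We evaluate each by the usual descending algorithm. Travel along the diagram, starting a new component whenever one closes up. When a crossing is met for the first time and from below, apply the skein relation, and leave that crossing alone thereafter.

Each branch of this computation ends in a trivial link and is determined by its set of smoothed crossings. A branch with $j$ smoothings has a coefficient of modulus $|z|^j\le2^j$. Its trivial link has at most $2n$ components, because each component contains one of the $2n$ arcs that join the twist sites. Each component after the first contributes a factor of modulus $|v^{-1}-v|/|z|\le2/|1-t|$. Hence $|\hat P_{D'}|\le3^n(2/|1-t|)^{2n}$. This proves the inequality, and the other assertions follow.
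\end{proof}

For $0<\sigma<1$, let
$$\psi(t)=\frac{1-\sigma^2}{|1+\sigma t|^2}=\sum_{j\in\Z}(-\sigma)^{|j|}t^j$$
be the Poisson kernel at $-\sigma$. Its maximum on the circle is $K=(1+\sigma)/(1-\sigma)$. For a polynomial $f$ we have $\int\psi\log|f|\ge\log|f(-\sigma)|$, with equality if $f$ has no zero in the open unit disk. Define
$$I_\sigma(\ell)=\int\psi\log|V_\ell|.$$

Let $G$ and $G^*$ be the checkerboard graphs of $D$, with ranks $r$ and $r^*=c-r$, and let $T$ denote the Tutte polynomial. Set
$$J(s)=s^{r}\,T_G(1/s,s),\qquad J^*(s)=s^{r^*}T_{G^*}(1/s,s)=s^cJ(1/s).$$
By Thistlethwaite \cite{Th}, these are monic polynomials of degree $c$ with nonnegative coefficients and constant term $1$, and $V_\ell(t)$ is a monomial times one of $\pm J(-t),\pm J^*(-t)$. Thus $|V_\ell(t)|=|J(-t)|=|J^*(-t)|$ on the unit circle.

Let $\beta$ and $\beta^*$ be the first Betti numbers of the simple graphs underlying $G$ and $G^*$. Dasbach and Lin \cite{DL} observed that these are the coefficients of $s$ in $J$ and $J^*$, and that
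\begin{equation}\label{DLeq}
\beta+\beta^*=n.
\end{equation}
Indeed, as $D$ is twist-reduced, the two simple graphs together have $2c-(c-n)$ edges and $c+2$ vertices.

\begin{lem}\label{growth}
$I_\sigma(\ell)\ge\frac n8\log(1+4\sigma)$.
\end{lem}

\begin{proof}
For a connected simple planar graph $\Gamma$, put $\tau(\Gamma)=\sigma^{\operatorname{rank}\Gamma}\,T_\Gamma(1/\sigma,0)$. We claim that
$$\tau(\Gamma)\ge(1+4\sigma)^{\beta(\Gamma)/4},$$
where $\beta(\Gamma)$ is the first Betti number. We use induction on the number of vertices, as in standard lower bounds for acyclic orientations (compare \cite{KS}).

Both sides are multiplicative over blocks, and both equal $1$ for a single edge. So let $\Gamma$ be $2$--connected with at least three vertices. It has a vertex $x$ of degree $k$ with $2\le k\le5$, and $\Gamma-x$ is connected. Apply deletion and contraction to $k-1$ of the edges at $x$ in succession. Each contracted graph is obtained from $\Gamma-x$ by adding edges that are not loops. Adding such an edge cannot decrease $T(1/\sigma,0)$, again by deletion and contraction. The last edge at $x$ is a bridge and contributes a factor $1/\sigma$. Hence
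$$\tau(\Gamma)\ge\bigl(1+(k-1)\sigma\bigr)\tau(\Gamma-x)\ge(1+4\sigma)^{(k-1)/4}\,\tau(\Gamma-x).$$
Since $\beta(\Gamma)=\beta(\Gamma-x)+k-1$, the claim follows.

The Tutte polynomial has nonnegative coefficients, and $T_G(1/\sigma,0)$ depends only on the underlying simple graph. Therefore $J(\sigma)\ge(1+4\sigma)^{\beta/4}$, and likewise $J^*(\sigma)\ge(1+4\sigma)^{\beta^*/4}$. Now $I_\sigma(\ell)$ is at least each of $\log J(\sigma)$ and $\log J^*(\sigma)$. Average the two bounds and use \eqref{DLeq}.
\end{proof}

The next two lemmas were used in the corollaries.

\begin{lem}\label{seifert}
If $a_0$ is the leading coefficient of $\Delta_\ell$, then $b(\ell)\le4|a_0|n$.
\end{lem}

\begin{proof}
Consider an anti-parallel twist with $p\ge2$ crossings. Its bigons are non-separating Seifert circles, so it lies in one special Murasugi factor $D_1$ of $D$. We use two facts recalled in \cite[Section 3]{SSW}. First, $|a_0|$ is the product of the corresponding numbers for the special factors. Second, by Murasugi and Stoimenow \cite{MS}, the number for $D_1$ counts the spanning trees of a directed checkerboard graph in which all edges point toward a root. This count is positive and independent of the root.

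The twist gives $p$ alternately directed edges between two distinct vertices $x$ and $x'$ of this graph. Take $x$ as the root and choose one such tree. Replacing the edge that leaves $x'$ by any edge of the twist directed from $x'$ to $x$ again gives such a tree. Thus $|a_0|\ge\lfloor p/2\rfloor$, so $p-1\le2|a_0|$. (Compare \cite[Lemma 4.1]{SSW}.)

A Seifert circle of $D$ either contains one of the $2n$ arcs joining the twists or is a bigon of an anti-parallel twist. So there are at most $2n+2|a_0|n$ Seifert circles. Their number is an upper bound for $b(\ell)$ by Yamada's theorem \cite{Ya}.
\end{proof}

\begin{lem}\label{count}
Among the prime alternating links with $c$ crossings, the proportion with $n<0.54c$ tends to $0$ exponentially.
\end{lem}

\begin{proof}
We may ignore torus links. A diagram $D$ as above has $c-n$ bigons. It is determined by $G$, which is a nonseparable planar map. Mark any subset of the bigons, and collapse each chain of marked bigons to one crossing. The result is again a nonseparable map. The marked diagram is recovered from it by replacing some edges with $j\ge2$ edges in series or in parallel.

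Let $N_k$ be the number of nonseparable planar maps with $k$ edges. For $x,y>0$ with $xy<1$, it follows that
$$\sum_Dx^{c}(1+y)^{c-n}\le\sum_kN_k\Bigl(x+\frac{2x^2y}{1-xy}\Bigr)^k.$$
Take $x=4/45$ and $y=45/16$, so that the quantity in parentheses is $4/27$. The right side converges, because $N_k=O((27/4)^kk^{-5/2})$ by Tutte \cite{Tu}. Hence the number of diagrams with $c$ crossings and $n<0.54c$ is
$$O\bigl((45/4)^c\,(61/16)^{-0.46c}\bigr)=O(6.1^c).$$
Sundberg and Thistlethwaite \cite{ST} proved that the $c$th root of the number of prime alternating links with $c$ crossings tends to $(101+\sqrt{21001})/40>6.14$.
\end{proof}

\section{Equidistribution}

Algebraic numbers of small height and large degree have conjugates that are nearly equidistributed on the unit circle (Bilu \cite{Bi}). We need quantitative versions for polynomials in one and two variables. We derive them by the known method of comparing a resultant or discriminant with a logarithmic energy; see \cite{FRL,Pr}.

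For $\alpha\in\C$, put $\alpha^*=\alpha$ if $|\alpha|\le1$, and $\alpha^*=1/\bar\alpha$ otherwise. Then
\begin{equation}\label{reflect}
\log|\alpha-\gamma|\le\log^+|\alpha|+\log^+|\gamma|+\log|1-\alpha^*\overline{\gamma^*}|,
\end{equation}
with equality if $|\gamma|=1$. This follows from the inequality $|\alpha-\gamma|\le|1-\alpha\bar\gamma|$ on the closed unit disk. Also, for $|\zeta|\le1$ and $0<\rho<1$ we have $|1-\zeta|/|1-\rho\zeta|\le2/(1+\rho)\le\rho^{-1/2}$. Hence
\begin{equation}\label{smooth}
\log|1-\zeta|\le\tfrac12\log\tfrac1\rho+\log|1-\rho\zeta|=\tfrac12\log\tfrac1\rho-\Real\sum_{a\ge1}\frac{\rho^a\zeta^a}{a}.
\end{equation}

\begin{lem}\label{trace}
There is an absolute constant $C_0$ with the following property. Let $f\in\Z[s]$ be monic and irreducible, with nonzero roots $\alpha_1,\dots,\alpha_N$, and let $S(f)=\sum\alpha_j^*$. Unless $f$ is $s+1$ or $s^2+s+1$,
$$-S(f)\le N/4+C_0\,m(f).$$
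\end{lem}

\begin{proof}
Note that $S=S(f)$ is real. If $f$ is the $k$th cyclotomic polynomial, then $S$ is the value of the M\"obius function at $k$. This value is $-1$ only if $k=2$, $k=3$ or $N\ge4$, so the assertion holds.

Suppose that $f$ is not cyclotomic. If $N<200$, then $m(f)$ is at least an absolute positive constant. This follows from Kronecker's theorem and the finiteness of the set of integer polynomials of bounded degree and measure. Since $|S|\le N$, a large enough $C_0$ will do.

If $N\ge200$, apply \eqref{reflect} and \eqref{smooth} to the discriminant, with $\rho=1-1/N$. We obtain
$$0\le\sum_{i\ne j}\log|\alpha_i-\alpha_j|\le2N\,m(f)+N+\sum_{i\ne j}\log|1-\rho\,\alpha_i^*\overline{\alpha_j^*}|.$$
The last sum, taken over all pairs $i,j$, would equal $-\sum_a(\rho^a/a)\,|\sum_i(\alpha_i^*)^a|^2\le-\rho S^2$. Each diagonal term is at least $-\log N$. Therefore $\rho S^2\le N(2m(f)+1+\log N)$, and so
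$$S^2\le2.02\,N\,m(f)+0.032\,N^2\le\bigl(N/4+5m(f)\bigr)^2.\qedhere$$
\end{proof}

We turn to two variables. Call a nonzero $Q\in\Z[x^{\pm1},y^{\pm1}]$ \emph{admissible} if its zero set in $(\C\setminus0)^2$ contains no translate of a one-dimensional subtorus. Let $\delta$ be the span of $Q$ in $x$. Up to a power of $x$, we can write
$$Q(x,y)=L(y)\prod_{j=1}^{\delta}\bigl(x-x_j(y)\bigr).$$
For $|y|=1$, apart from finitely many values, set
$$\lambda(y)=\log|L(y)|+\sum_j\log^+|x_j(y)|,\qquad S_a(y)=\sum_j\bigl(x_j(y)^*\bigr)^a.$$
Jensen's formula gives $\int\lambda=m(Q)$.

\begin{lem}\label{weyl}
If $Q$ is admissible, then for all integers $a\ge1$ and $h$,
$$\Bigl|\int S_a(y)\,y^h\Bigr|^2\le2a\delta\,m(Q).$$
\end{lem}

\begin{proof}
Put $\gamma_i(y)=x_i(y)^ay^h$, and consider
$$R(y,y')=\bigl(L(y)L(y')\bigr)^{a\delta}\prod_{i,j}\bigl(\gamma_i(y)-\gamma_j(y')\bigr).$$
The product is symmetric in the $x_i(y)$, with degree $a\delta$ in each, and similarly in the $x_j(y')$. So $R$ is a Laurent polynomial with integer coefficients.

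If $R$ vanished identically, some branch $\gamma_i(y)$ would be locally constant. The zero set of $Q$ would then contain a component of a curve on which $x^ay^h$ is constant, contrary to admissibility. Hence $m(R)\ge0$.

For $|y|=1$ we have $\gamma_i^*=(x_i^*)^ay^h$. Apply \eqref{reflect} and \eqref{smooth} to each factor of $R$ and integrate. This gives
$$0\le m(R)\le2a\delta\,m(Q)+\frac{\delta^2}2\log\frac1\rho-\sum_{k\ge1}\frac{\rho^k}{k}\Bigl|\int\sum_i(\gamma_i^*)^k\Bigr|^2.$$
Keep only the term $k=1$, and let $\rho$ tend to $1$.
\end{proof}

For a function $\varphi$ on the circle, let $\|\varphi\|$ be the sum of the moduli of its Fourier coefficients.

\begin{prop}\label{restrict}
Let $Q$ be admissible, let $p\in\Z$, and let $\varphi\ge0$ have $\|\varphi\|<\infty$. For every $\eta>0$,
$$\int\varphi(y)\log|Q(y^p,y)|\le\int\varphi\lambda+\frac{\delta\eta}2\int\varphi+\|\varphi\|\sqrt{\frac{2\pi\delta\,m(Q)}{\eta}}.$$
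\end{prop}

\begin{proof}
By \eqref{reflect}, and by \eqref{smooth} with $\rho=e^{-\eta}$,
$$\log|Q(y^p,y)|\le\lambda(y)+\frac{\delta\eta}2-\Real\sum_{a\ge1}\frac{e^{-a\eta}}a\,S_a(y)\,y^{-pa}.$$
Multiply by $\varphi$ and integrate. Lemma \ref{weyl} gives $|\int\varphi S_ay^{-pa}|\le\|\varphi\|\sqrt{2a\delta\,m(Q)}$. Finally,
$$\sum_{a\ge1}\frac{e^{-a\eta}}{\sqrt a}\le\int_0^\infty\frac{e^{-\xi\eta}}{\sqrt\xi}\,d\xi=\sqrt{\frac\pi\eta}.\qedhere$$
\end{proof}

The degree of $Q$ in $y$ does not appear in Proposition \ref{restrict}. This is what allows us to handle arbitrarily long twists of one type.

Now let $\ell$ be any oriented link, not necessarily alternating. The skein relation shows that $(vz)^{\mu-1}P_\ell\in\Z[v^{\pm2},z^2]$. Putting $w=v^2$, we can therefore write
$$\hat P_\ell=(\text{a monomial in }v,t^{1/2})\cdot\frac{Q_\ell(w,t)}{(1-t)^k},$$
where $Q_\ell\in\Z[w^{\pm1},t^{\pm1}]$ is not divisible by $1-t$, and $k\le\mu-1$. Clearly $m(Q_\ell)=m(\hat P_\ell)$.

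When $z=\pm(v^{-1}-v)$, the function $(\pm1)^{\mu-1}$ satisfies the skein relation, and so it equals $P_\ell$. Consequently, up to multiplication by units,
\begin{equation}\label{lines}
Q_\ell(t,t)=Q_\ell(t^{-1},t)=(1-t)^k,\qquad Q_\ell(t^2,t)=(1-t)^k\,V_\ell(t).
\end{equation}
In particular $k\ge0$. The next lemma uses these trivial specializations to exclude binomial factors. Champanerkar and Kofman \cite{CK06} used the trivial value of the Kauffman bracket at a root of unity for a similar purpose.

\begin{lem}\label{adm}
If $\Delta_\ell\ne0$, then $Q_\ell$ is admissible.
\end{lem}

\begin{proof}
Suppose that $Q_\ell$ vanishes on the curve $w^at^h=\xi$, where $a,h$ are coprime and $\xi\ne0$. By \eqref{lines}, this curve can meet the curves $w=t$ and $w=t^{-1}$ only where $t=1$. So neither $t^{h+a}=\xi$ nor $t^{h-a}=\xi$ has a solution other than $t=1$. It follows that $|h\pm a|\le1$.

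The integers $h\pm a$ have the same parity and are not both zero. Hence both are $\pm1$, and $\xi=1$. The curve is therefore $t=1$ or $w=1$. The first is excluded by the choice of $Q_\ell$, and the second by $\Delta_\ell\ne0$.
\end{proof}

\begin{thm}\label{general}
Let $\ell$ be any oriented link with $\Delta_\ell\ne0$. Let $\delta$ be the span of $Q_\ell$ in either one of its two variables, and let $m=m(\hat P_\ell)$. Then for $0<\sigma<1$,
$$I_\sigma(\ell)\le\frac{1+\sigma}{1-\sigma}\,\bigl(m+6\,\delta^{2/3}m^{1/3}\bigr).$$
\end{thm}

\begin{proof}
We apply Proposition \ref{restrict} twice, with the nonnegative weights $\psi$ and $K-\psi$. Their sum is the constant $K$, and their norms are $K$ and $2K-2$. So the two right-hand sides add up to at most
\begin{equation}\label{sum}
K\Bigl(m+\frac{\delta\eta}2+3\sqrt{\frac{2\pi\delta m}{\eta}}\Bigr).
\end{equation}

Suppose first that $\delta$ is the span in $w$. Take $Q(x,y)=Q_\ell(x,y)$. Use $p=2$ with the weight $\psi$, and $p=1$ with the weight $K-\psi$. By \eqref{lines}, the left-hand sides add up to
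$$I_\sigma(\ell)+kK\int\log|1-y|=I_\sigma(\ell).$$

If $\delta$ is the span in $t$, take $Q(x,y)=Q_\ell(y^2,x)$. This polynomial is also admissible and has the same Mahler measure. Use $p=1$ with $\psi$, and $p=2$ with $K-\psi$. Now the left-hand sides add up to
$$I_\sigma(\ell)+k\int\psi\log|1-y|+k\int(K-\psi)\log|1-y^2|=I_\sigma(\ell)-k\log(1-\sigma),$$
which is at least $I_\sigma(\ell)$.

In both cases $I_\sigma(\ell)$ is bounded by \eqref{sum} for every $\eta>0$. The infimum of \eqref{sum} over $\eta$ is $K\bigl(m+\frac32(18\pi)^{1/3}\delta^{2/3}m^{1/3}\bigr)$, and $\frac32(18\pi)^{1/3}<6$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Again $\ell$ is a hyperbolic alternating link. In view of \eqref{vol}, we may replace $\Vol(\ell)$ by $n$ throughout. The upper bounds in (2) and (3) are then contained in Lemma \ref{upper}.

\medskip
\noindent\textbf{The Khovanov polynomial.}
Lee \cite{Lee} proved that the Khovanov polynomial of a non-split alternating link has the form
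$$\Kh_\ell(u,q)=q^{j}\bigl(A(s)+q^2B(s)\bigr),\qquad s=uq^2,$$
where
$$A=\Lambda+H,\qquad B=\Lambda+sH.$$
Here $H$ is a Laurent polynomial in $s$ with nonnegative integer coefficients. The polynomial $\Lambda$ is a sum of $2^{\mu-1}$ even powers of $s$, whose exponents are determined by linking numbers.

Setting $u=-1$ gives $q+q^{-1}$ times the Jones polynomial, with $t^{1/2}=-q$. So $s=-t$ under this substitution, and $V_\ell$ agrees up to a monomial and a sign with $W=\Lambda+(1+s)H$. We have
\begin{align*}
(1-s)W&=A-sB,&(1+s)A&=W+s\Lambda,\\
(1-s)\Lambda&=B-sA,&(1+s)B&=sW+\Lambda.
\end{align*}
Use $s$ and $q$ as coordinates on the torus. Jensen's formula in $q$ gives $m(\Kh_\ell)=\int\log\max\{|A|,|B|\}$. Since $m(1\pm s)=0$, the four identities imply
\begin{equation}\label{khF}
\Bigl|m(\Kh_\ell)-\int F\Bigr|\le\log2,\qquad F=\log\max\{|W|,|\Lambda|\}.
\end{equation}

The graph whose vertices are the components of $\ell$ and whose edges are the twists of $D$ is connected. Hence $\mu-1\le n$, and $|\Lambda|\le2^n$ on the circle. Lemma \ref{upper} now gives $F\le n\log E(t)$, so that $m(\Kh_\ell)\le n\log144+\log2$. This is the upper bound in (1).

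For the lower bound, regard $F$ as a function of $t=-s$. Then
$$K\int F=\int\psi F+\int(K-\psi)F\ge I_\sigma(\ell)+\int(K-\psi)\log|\Lambda|.$$
As $\Lambda$ is even, we may replace $\psi$ in the last integral by its even part $\psi_0=\sum_j\sigma^{2|j|}t^{2j}$. This function has mean $1$ and minimum $\theta=(1-\sigma^2)/(1+\sigma^2)$. Therefore
\begin{align*}
\int(K-\psi)\log|\Lambda|&=(K-\theta)\,m(\Lambda)-\int(\psi_0-\theta)\log|\Lambda|\\
&\ge-(1-\theta)\,n\log2\ \ge\ -2\sigma^2n\log2.
\end{align*}
Take $\sigma=1/8$, so that $K=9/7$. By Lemma \ref{growth} and \eqref{khF},
\begin{equation}\label{khlow}
m(\Kh_\ell)+\log2\ge\frac79\Bigl(\frac18\log\frac32-\frac1{32}\log2\Bigr)n\ge\frac n{45}.
\end{equation}

It remains to remove the term $\log2$. We first check that $B$ is not of the form $s^iA$. If it were, differentiating $B-A=(s-1)H$ at $s=1$ would give $iA(1)=H(1)$. Since $0\le H(1)<A(1)$, this forces $H=0$. Then $W=\Lambda$ would be even, so the coefficients $\beta$ and $\beta^*$ would both vanish, contradicting \eqref{DLeq}.

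Now choose $i$ so that $s^iA$ and $B$ have the same lowest degree. Then $M(s^iA-B)\ge1$. Also $M(s^iA+B)\ge2$, because the lowest coefficient of this polynomial is at least $2$. On the circle,
$$4\max\{|A|,|B|\}^2\ge|s^iA-B|^2+|s^iA+B|^2.$$
The geometric mean is superadditive, and so $4M(\Kh_\ell)^2\ge5$. It follows that $7m(\Kh_\ell)\ge\log2$. Together with \eqref{khlow}, this gives $m(\Kh_\ell)\ge n/360$ and proves (1).

\medskip
\noindent\textbf{The Homflypt polynomial.}
Suppose that $D$ has $\nu$ Seifert circles. By Crowell \cite{Cr} and Murasugi \cite{Mu}, the polynomial $\Delta_\ell$ is nonzero and has span $c-\nu+1$, which is at least $\mu-1$.

By the Morton--Franks--Williams inequality \cite{Mo,FW}, the span of $Q_\ell$ in $w$ is at most $b(\ell)-1$. By Morton's inequality \cite{Mo}, the degree of $P_\ell$ in $z$ is at most $c-\nu+1$. So the span of $Q_\ell$ in $t$ is at most $(c-\nu+1)+k\le2(c-\nu+1)$. Thus one of the two spans satisfies $\delta\le2d$.

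Apply Lemma \ref{growth} and Theorem \ref{general} with $\sigma=1/4$. For $m=m(\hat P_\ell)$ they give
$$m+6\,\delta^{2/3}m^{1/3}\ge\frac35\cdot\frac{\log2}{8}\,n\ge\frac n{20}.$$
One of the two terms on the left is at least $n/40$. In either case,
$$m\ge\frac{n^3}{240^3\,(n+2d)^2}.$$
This proves (2).

\medskip
\noindent\textbf{The Jones polynomial.}
We have $|V_\ell(1)|=2^{\mu-1}$, and $|V_\ell(e^{\pm i\pi/3})|$ is a power of $\sqrt3$ (Lickorish and Millett \cite{LM}). Hence neither $s+1$ nor $s^2+s+1$ divides $J(s)$. Let $\alpha_1,\dots,\alpha_c$ be the roots of $J$, and let $m=m(V_\ell)=m(J)$. Summing Lemma \ref{trace} over the irreducible factors of $J$, counted with multiplicity, we obtain
$$-\sum_j\alpha_j^*\le c/4+C_0m.$$
For $|\alpha|\le1$ we have $\log|1-\sigma\alpha|\le-\sigma\Real\alpha+\sigma^2/2$. The equality case of \eqref{reflect} and the Poisson formula therefore give
$$I_\sigma(\ell)=m+\sum_j\log|1-\sigma\alpha_j^*|\le m+\sigma\,(c/4+C_0m)+\sigma^2c/2.$$
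On the other hand, $I_\sigma(\ell)\ge n(\sigma/2-\sigma^2)$ by Lemma \ref{growth}. Comparing these bounds and using $n\le c$, we find
$$n-c/2\le3\sigma c+(2/\sigma+2C_0)\,m.$$
Put $\epsilon=n/c-1/2$, so that $0<\epsilon\le1/2$, and take $\sigma=\epsilon/6$. Then $\epsilon c/2\le(12+C_0)\,m/\epsilon$. In other words,
$$m\ge\frac{(2n-c)^2}{8(12+C_0)\,c}.$$
This proves (3) and finishes the proof of Theorem \ref{main}.\qed

\section{Examples}

The first example shows that the Homflypt polynomial detects volume where the Alexander polynomial fails to.

\begin{exa}
The alternating knots $k_j$ of \cite[Example 5.3]{SSW} have unbounded volume and Alexander polynomials $(t-1+t^{-1})^{2j-1}$. Thus $M(\Delta_{k_j})=1$ and $a_0=1$. By Corollary \ref{fibered}, $M(\hat P_{k_j})$ grows exponentially with the volume, although the restriction of $\hat P_{k_j}$ to $v=1$ is a product of cyclotomic polynomials.
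\end{exa}

\begin{exa}
Let $\ell$ be a hyperbolic link that is the closure of an alternating braid. Such links are fibered. Corollary \ref{fibered} shows that $\log M(\hat P_\ell)$ is comparable to $\Vol(\ell)$, with constants independent of the number of strands and the lengths of the twists. If the diagram is twist-reduced and has no bigons, then $n=c$. In that case Theorem \ref{main}(3) shows that $\log M(V_\ell)$ is comparable to $\Vol(\ell)$ as well.
\end{exa}

The hypothesis $2n>c$ in Theorem \ref{main}(3) is sharp in the following sense.

\begin{exa}\label{eight}
By Theorem \ref{main}(3), a hyperbolic alternating link with $M(V_\ell)=1$ must satisfy $2n\le c$. Equality occurs. The figure-eight knot has $c=4$, $n=2$ and
$$V_{4_1}(t)=t^{-2}-t^{-1}+1-t+t^2,$$
which is cyclotomic. The knot $8_9$ has $c=8$, $n=4$ and $V_{8_9}=V_{4_1}^2$ (see \cite{CK06}). Connected sums of figure-eight knots give arbitrarily large composite examples with $2n=c$ and $M(V)=1$.
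\end{exa}

\begin{rem}\label{open}
We have not proved that $\log M(V_\ell)$ and $\log M(\hat P_\ell)$ are comparable to the volume for every hyperbolic alternating link. For the Jones polynomial, our bound is linear only when $n/c$ stays a definite amount above $1/2$. Example \ref{eight} shows that going below $1/2$ would require an essential use of primeness. For the Homflypt polynomial, our bound is weaker than linear when the braid index and the span of $\Delta_\ell$ are both much larger than the volume. This requires long parallel twists and long anti-parallel twists in the same diagram. We know of no counterexample in either case.
\end{rem}

\end{document}
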